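# Safety With and Without Until

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which of the standard branching-time logics can express their safety properties without the until operator. For LTL this is possible by a theorem of Chang, Manna and Pnueli. We show that it is impossible for CTL and CTL\*: there is a safety formula of CTL that has no until-free equivalent in CTL\*. The same formula defeats every fragment for safety that is closed under subformulas. In contrast, the until-free fragments of the universal logics ACTL and ACTL\*, and of their existential counterparts, are shown to be sound and complete, with effective translations. Finally, we prove that it is undecidable whether a safety formula of CTL\* has an until-free equivalent.

## 1 Introduction

A safety property is one whose violations can be observed after finitely many steps. The notion goes back to Lamport [14], and Alpern and Schneider [1] identified safety properties with the closed sets of infinite words. Sistla [17] noted that an LTL formula in positive normal form is safe if it uses only next and weak until. Chang, Manna and Pnueli [4] established the converse: each safety property definable in LTL has such an *until-free* definition. A first-order characterisation and a direct proof were given by Cimatti *et al.* [5].

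This converse matters in verification. Until-free formulas are recognised by inspection, and they can be checked by simpler algorithms than arbitrary safety formulas [13]. The theorem of [4] guarantees that insisting on this syntax costs no expressive power.

In branching time, Bouajjani *et al.* [3] described regular safety properties by tree automata and a fixed-point logic. Janin and Lenzi [10] showed that the closed properties of the modal μ-calculus are those definable with greatest fixed points only. Manolios and Trefler [15] developed safety and liveness for arbitrary sets of trees, and suggested syntactic characterisations in the style of Sistla as further work. Recently, Benerecetti *et al.* [2] restricted the *path* formulas of CTL\* to safety and co-safety in order to capture first-order logic; the resulting tree properties need not be safe. For CTL and CTL\* themselves, to our knowledge, the basic question has remained open: can every definable safety property be defined without until?

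We answer this question for CTL, CTL\*, and their universal and existential fragments. The contributions are:

- A safety formula of CTL that is equivalent to no until-free formula of CTL\*. More strongly, each equivalent formula has a subformula that is not safe.
- Effective translations showing that the until-free fragments of ACTL, ACTL\*, ECTL and ECTL\* capture all safety properties of these logics.
- A version of the theorem of [4] that preserves the polarity of atomic propositions. It is needed for ACTL\* and ECTL\*.
- The undecidability of until-free expressibility for safety formulas of CTL\*.

The negative results build on Kuperberg's work [11] on monotone word languages that have no negation-free first-order definition. We adapt his three-letter example, turn monotonicity into a topological condition, and modify the language so that it is CTL-definable on all trees. The positive results use interval patterns like those of Rabinovich [16] and of [5], the usual tableau for LTL [18], and tree-shaped witnesses as in [6].

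*Organisation of the paper.* Section 2 fixes the logics and the notion of safety. Section 3 presents the counterexample. Section 4 develops two approximations of positive LTL formulas, which Section 5 applies to the universal and existential logics. Section 6 treats undecidability, and Section 7 concludes. Proofs are collected in Appendix A.

## 2 Preliminaries

### 2.1 Trees and Safety

Trees are finitely branching, have no leaves, and carry node labels from $2^{AP}$ for a finite set $AP$. The root has depth 0. Paths are infinite and start at the root unless stated otherwise. A tree is *linear* if each node has exactly one child. Two trees *agree up to depth $n$* if their restrictions to the nodes of depth at most $n$ are isomorphic.

**Definition 1 (Safety).** A tree $t$ is a *limit* of a set $P$ of trees if, for every $n$, some tree in $P$ agrees with $t$ up to depth $n$. The set $P$ is a *safety property* if it contains its limits. It is a *co-safety property* if its complement is a safety property.

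This is universal safety in the sense of [15]. Membership in a co-safety property is always guaranteed by a finite-depth prefix.

### 2.2 Branching-Time Logics

Formulas of CTL\* are taken in positive normal form:

$$\Phi ::= \mathit{true} \mid \mathit{false} \mid a \mid \neg a \mid \Phi\wedge\Phi \mid \Phi\vee\Phi \mid \mathsf E\varphi \mid \mathsf A\varphi,$$

$$\varphi ::= \Phi \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \mathsf X\varphi \mid \varphi\,\mathsf U\,\varphi \mid \varphi\,\mathsf W\,\varphi .$$

The semantics is standard. We write $\mathsf F\varphi$ for $\mathit{true}\,\mathsf U\,\varphi$ and $\mathsf G\varphi$ for $\varphi\,\mathsf W\,\mathit{false}$. Negation is an abbreviation, pushed inwards using

$$\neg(\varphi\,\mathsf U\,\psi)\equiv\neg\psi\,\mathsf W\,(\neg\varphi\wedge\neg\psi),\qquad \neg(\varphi\,\mathsf W\,\psi)\equiv\neg\psi\,\mathsf U\,(\neg\varphi\wedge\neg\psi).$$

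Both $\theta=\varphi\,\mathsf U\,\psi$ and $\theta=\varphi\,\mathsf W\,\psi$ obey the *expansion law* $\theta\equiv\psi\vee(\varphi\wedge\mathsf X\theta)$.

In CTL, a path quantifier is applied only to $\mathsf X\Phi$, $\Phi\,\mathsf U\,\Phi'$ or $\Phi\,\mathsf W\,\Phi'$. The logics ACTL\* and ACTL omit $\mathsf E$, while ECTL\* and ECTL omit $\mathsf A$. We use two standard facts. Satisfiability of CTL\* is decidable [8]. If $t'$ simulates $t$, then every ECTL\* formula true in $t$ is true in $t'$ [9].

### 2.3 Safe Fragments

A formula is *$\mathsf U$-free*, or until-free, if $\mathsf U$ does not occur in it. Its negation is then *$\mathsf W$-free*, and conversely. The next notion covers many more formulas.

**Definition 2 (Hereditary safety).** A formula is *hereditarily safe* if each of its state and path subformulas defines a safety property when only linear trees are considered. *Hereditary co-safety* is defined in the same way.

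By the duality laws, the negation of a hereditarily safe formula is hereditarily co-safe.

**Lemma 1.** Every $\mathsf U$-free formula defines a safety property and is hereditarily safe.

## 3 Safety in CTL and CTL\*

It is convenient to construct a co-safety property and to negate it afterwards.

### 3.1 A Counterexample

Let $AP=\{s,d_0,d_1,d_2\}$, with indices in $\mathbb Z_3$, and put

$$p_i = s\wedge\mathsf{EX}(\neg s\wedge\mathsf{EF}\,d_i).$$

The *offer* of a node $x$ is $O(x)=\{i \mid x\models p_i\}$. The *spine* of a tree consists of the nodes that satisfy $s$ and all of whose ancestors satisfy $s$.

**Definition 3 (The property $P$).** A node is *correct* if its offer contains its depth modulo 3. A *clash* is a node $x$ with a child $y$ such that $(O(x)+1)\cup O(y)=\mathbb Z_3$. A tree belongs to $P$ if it has a clash, or if its spine is finite and contains only correct nodes.

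Correctness alone involves counting modulo 3. In the absence of clashes, however, consecutive two-element offers rotate in step with the depth. Errors can then be detected by an until formula. With $i,r\in\mathbb Z_3$ and $\delta\in\{0,1\}$, define:

$$\begin{aligned}
\mathit{clash} &= \textstyle\bigvee_{I\subseteq\mathbb Z_3}\big(\bigwedge_{i\in I}p_{i-1}\wedge\mathsf{EX}\bigwedge_{i\notin I}p_i\big)\\
\mathit{one}_i &= p_i\wedge\neg p_{i+1}\wedge\neg p_{i+2}\\
\mathit{two}_i &= p_i\wedge p_{i+1}\wedge\neg p_{i+2}\\
\mathit{run}_\delta &= \textstyle\mathsf E\big((\bigvee_i\mathit{two}_i)\ \mathsf U\ \bigvee_i(\mathit{two}_i\wedge\mathsf{EX}(s\wedge\neg p_{i+\delta+1}))\big)\\
\mathit{miss}_r &= (s\wedge\neg p_r)\vee(\mathit{two}_r\wedge\mathit{run}_0)\vee(\mathit{two}_{r-1}\wedge\mathit{run}_1)\\
\mathit{wrong} &= \textstyle\mathit{miss}_0\vee\mathsf E\big(s\ \mathsf U\ \bigvee_i(\mathit{one}_i\wedge\mathsf{EX}\,\mathit{miss}_{i+1})\big)\\
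\Psi &= \mathsf{EF}\,\mathit{clash}\vee(\mathsf{AF}\neg s\wedge\neg\mathit{wrong}).
\end{aligned}$$

**Lemma 2.** $P$ is a co-safety property, and it is defined by the CTL formula $\Psi$.

### 3.2 Combs

To show that $P$ has no hereditarily co-safe definition, we encode words as trees.

**Definition 4 (Comb).** Let $u=I_0\cdots I_k$ be a word of sets of indices, and let $M\geq1$. The tree $\mathit{comb}_M(u)$ has a spine $x_0,\dots,x_k$ with labels $\{s\}$. For each index $i$, the node $x_j$ has one further subtree, its $i$-th *tooth*. This is the linear tree $\varnothing^M\{d_i\}^\omega$ if $i\in I_j$, and $\varnothing^\omega$ otherwise.

Thus $O(x_j)=I_j$, and all other offers are empty. The tooth of an absent index is the limit, as $M$ grows, of the teeth of a present one. Hence co-safe formulas are preserved when indices are added, provided $M$ is large.

Following [11], we compare a word of singletons with a word of pairs. Let $u_0=v_0=\{0\}$ and, for $k\geq1$,

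$$u_k=\{-k\}\,u_{k-1},\qquad v_k=\{-k-1,-k\}\,v_{k-1}.$$

**Example 1.** We have $u_3=\{0\}\{1\}\{2\}\{0\}$ and $v_2=\{0,1\}\{1,2\}\{0\}$. The comb of $u_3$ is in $P$. The comb of $v_2$ has no clash and its last spine node is incorrect, so it is not in $P$. Yet $v_2$ dominates $u_3$ letter by letter at the start if the words are aligned on the left, and everywhere if they are aligned on the right.

For long words, a hereditarily co-safe formula cannot notice the change of alignment.

**Lemma 3.** For every hereditarily co-safe CTL\* formula $\Theta$ there is an $M$ such that, for all sufficiently large $k$, $\mathit{comb}_M(u_{k+1})\models\Theta$ implies $\mathit{comb}_M(v_k)\models\Theta$.

**Theorem 1.** The CTL formula $\neg\Psi$ defines a safety property, but it is equivalent to no hereditarily safe formula of CTL\*. In particular, it has no $\mathsf U$-free equivalent. This remains true if equivalence is required only on finite Kripke structures.

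One might hope to repair the until-free fragment by admitting some well-behaved uses of until. No repair succeeds as long as safe formulas are assembled from safe parts. Call a set of formulas *subformula-closed* if it contains the state subformulas of its members. For CTL\*, we also require it to contain $\mathsf A\varphi$ or $\mathsf E\varphi$ for each of their path subformulas $\varphi$.

**Corollary 1.** No subformula-closed fragment of CTL or of CTL\* is both sound and complete for the safety properties of that logic.

## 4 Approximating Positive LTL

In ACTL\* and ECTL\*, nested path quantifiers may not be negated. We therefore need transformations of LTL that introduce no negations. An LTL formula over variables $q_1,\dots,q_k$ is *positive* if no variable is negated. Letters are subsets of $\{1,\dots,k\}$. We write $w[z,x]$ and $w[z,x)$ for factors of a word $w$ with and without position $x$.

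We also use *finite-word formulas*, interpreted on nonempty finite words. At the last position, $\mathsf X\theta$ is false and the *weak next* $\tilde{\mathsf X}\theta$ is true; elsewhere they coincide. The formula $\theta\,\mathsf W\,\theta'$ holds if $\theta\,\mathsf U\,\theta'$ holds, or if $\theta$ holds at all remaining positions.

**Lemma 4 (Prefixes).** Given positive finite-word formulas $\theta_1,\dots,\theta_m$, one can compute a positive $\mathsf W$-free LTL formula that holds in an infinite word $w$ iff $w$ has a prefix $v_1\cdots v_m$ with $v_j\models\theta_j$ for all $j$.

The difficulty is that the end of the prefix is not marked in $w$, whereas all subformulas refer to the same end. The proof resolves this by taking the median of three matches of a pattern.

**Lemma 5 (Approximations).** Let $\alpha$ be a positive LTL formula, $N\geq1$, and $\mathcal R$ a set of letters. One can compute:

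1. a positive $\mathsf W$-free formula $\alpha^\sharp$, implied by $\alpha$, such that each $w\models\alpha^\sharp$ has positions $x_0<\dots<x_N$ with $w[0,x_i)\,w[x_i,x_j)^\omega\models\alpha$ for all $i<j$;
2. a positive $\mathsf U$-free formula $\alpha^\flat$ such that $w\models\alpha^\flat$ iff for each nonempty prefix $u$ of $w$ there is $w'\in\mathcal R^\omega$ with $uw'\models\alpha$.

**Remark 1.** Take one variable for each literal, and let $\mathcal R$ consist of the letters that describe truth assignments. Then $\alpha^\flat$ defines the safety closure of $\alpha$. So part 2 contains the theorem of [4], and shows that polarities can be preserved in it.

## 5 Universal and Existential Safety

### 5.1 Universal Logics

A universal formula is made until-free by strengthening it. For a safety formula, the strengthening loses no models.

**Theorem 2.** Let $\mathcal L$ be ACTL or ACTL\*. From $\Phi\in\mathcal L$ one can compute a $\mathsf U$-free $\Phi'\in\mathcal L$ that implies $\Phi$, such that $\Phi\equiv\Phi'$ iff $\Phi$ is a safety property.

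For ACTL the translation simply gives each until a deadline. For a computable $N$, it replaces each $\mathsf A(\Phi_1\,\mathsf U\,\Phi_2)$ by

$$\mathsf A(\Phi_1\,\mathsf W\,\Phi_2)\wedge\big(\Phi_2\vee\mathsf{AX}(\Phi_2\vee\mathsf{AX}(\cdots\Phi_2))\big)$$

with $N$ copies of $\Phi_2$ in the second conjunct.

**Example 2.** Deadlines do not suffice for ACTL\*. The formula $\mathsf A((a\,\mathsf U\,b)\vee\mathsf G a)$ is safe, but any deadline on its until changes its meaning. The general translation uses Lemma 5(1) instead.

### 5.2 Existential Logics

An existential formula is made until-free by weakening it.

**Theorem 3.** Let $\mathcal L$ be ECTL or ECTL\*. From $\Phi\in\mathcal L$ one can compute a $\mathsf U$-free $\Phi'\in\mathcal L$ that is implied by $\Phi$, such that $\Phi\equiv\Phi'$ iff $\Phi$ is a safety property.

By negation, Theorems 2 and 3 also show that in all four logics the co-safety properties are exactly those defined by $\mathsf W$-free formulas. Both proofs rely on the fact that adding branches preserves existential formulas. This fails once both path quantifiers are present.

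## 6 Deciding Until-Freeness

For the four logics of Section 5, a safety formula can always be rewritten without until. For CTL\*, one cannot even tell whether a rewriting exists.

Let FO$^+$ be first-order logic on finite words over a powerset alphabet, with letter predicates used only positively. We use two published results:

- It is undecidable whether a given regular language over a powerset alphabet is FO$^+$-definable [11].
- On nonempty words, FO$^+$ and positive finite-word formulas define the same languages [12].

**Theorem 4.** It is undecidable whether a given CTL\* formula is equivalent to a $\mathsf U$-free CTL\* formula, even if it is promised to define a safety property.

## 7 Conclusions

Whether safety can be expressed without until depends on the path quantifiers that a logic provides. One kind of quantifier is harmless, and two are not. Table 1 gives an overview.

| Logic | Until-free fragment complete for safety? | Reference |
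|---|---|---|
| LTL | yes | [4] |
| ACTL, ACTL\* | yes, effectively | Theorem 2 |
| ECTL, ECTL\* | yes, effectively | Theorem 3 |
| CTL | no, nor is any sound subformula-closed fragment | Corollary 1 |
| CTL\* | likewise, and expressibility is undecidable | Corollary 1, Theorem 4 |

*Table 1. Syntactic characterisations of safety.*

We leave open whether Theorem 4 holds for inputs in CTL. We have also made no attempt to minimise the size of the translations.

## References

1. B. Alpern, F. B. Schneider. Defining liveness. *Inf. Process. Lett.* 21(4), 1985.
2. M. Benerecetti, D. Della Monica, A. Matteo, F. Mogavero, G. Puppis. An automaton-based characterisation of first-order logic over infinite trees. arXiv:2509.14090, 2025.
3. A. Bouajjani, J.-C. Fernandez, S. Graf, C. Rodriguez, J. Sifakis. Safety for branching time semantics. *ICALP*, 1991.
4. E. Chang, Z. Manna, A. Pnueli. Characterization of temporal property classes. *ICALP*, 1992.
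5. A. Cimatti, L. Geatti, N. Gigante, A. Montanari, S. Tonetta. A first-order logic characterization of safety and co-safety languages. arXiv:2209.02307, 2022.
6. E. M. Clarke, S. Jha, Y. Lu, H. Veith. Tree-like counterexamples in model checking. *LICS*, 2002.
7. V. Diekert, P. Gastin. First-order definable languages. In *Logic and Automata*, 2008.
8. E. A. Emerson, A. P. Sistla. Deciding full branching time logic. *Inf. Control* 61(3), 1984.
9. O. Grumberg, D. E. Long. Model checking and modular verification. *ACM TOPLAS* 16(3), 1994.
10. D. Janin, G. Lenzi. On the logical definability of topologically closed recognizable languages of infinite trees. *Computing and Informatics* 21, 2002.
11. D. Kuperberg. Positive first-order logic on words and graphs. *Log. Methods Comput. Sci.* 19(3), 2023.
12. D. Kuperberg, Q. Moreau. Positive and monotone fragments of FO and LTL. arXiv:2406.17693, 2024.
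13. O. Kupferman, M. Y. Vardi. Model checking of safety properties. *Formal Methods Syst. Des.* 19(3), 2001.
14. L. Lamport. Proving the correctness of multiprocess programs. *IEEE Trans. Softw. Eng.* 3(2), 1977.
15. P. Manolios, R. J. Trefler. Safety and liveness in branching time. *LICS*, 2001.
16. A. Rabinovich. A proof of Kamp's theorem. *Log. Methods Comput. Sci.* 10(1), 2014.
17. A. P. Sistla. Safety, liveness and fairness in temporal logic. *Formal Aspects Comput.* 6, 1994.
18. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Inf. Comput.* 115(1), 1994.

## A Proofs

### Lemma 1 (Soundness of until-free formulas)

*Proof.* By duality, it suffices to show that $\mathsf W$-free formulas are co-safe. We prove the following by induction on a $\mathsf W$-free $\varphi$. If a path $\pi$ of $t$ satisfies $\varphi$, there is an $n$ such that, in each tree agreeing with $t$ up to depth $n$, every path that follows $\pi$ up to depth $n$ satisfies $\varphi$.

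Literals are immediate. Boolean connectives, $\mathsf X$, $\mathsf U$ and $\mathsf E$ need only finitely many instances of the induction hypothesis. For $\mathsf A\varphi$, each path has a prefix that guarantees $\varphi$ in this sense. By König's lemma finitely many of these prefixes cover all paths, and we take the largest depth.

Hereditary safety follows by applying the first claim to $\mathsf A\varphi$ for each subformula $\varphi$. ∎

### Lemma 2 ($P$ is co-safe and defined by $\Psi$)

*Proof.* Each $p_i$ is $\mathsf W$-free, so a fact "$i\in O(x)$" is guaranteed by a finite-depth prefix. A clash is guaranteed by finitely many such facts. The same holds for a finite correct spine, together with the labels of its nodes and their children. Hence $P$ is co-safe.

The formula $\mathsf{EF}\,\mathit{clash}$ expresses that a clash exists. By König's lemma, $\mathsf{AF}\neg s$ expresses that the spine is finite. It remains to show that a clash-free tree satisfies $\mathit{wrong}$ iff some spine node is incorrect.

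In such a tree all offers have at most two elements. If $y$ is a child of $x$ and both offers have two elements, then $O(y)=O(x)+1$. We claim that $y\models\mathit{miss}_r$ iff there is a downward sequence $y=y_0,\dots,y_m$ of $s$-nodes with

$$|O(y_j)|=2\text{ and }r+j\in O(y_j)\ \text{ for } j<m,\qquad r+m\notin O(y_m).$$

The case $m=0$ is the first disjunct of $\mathit{miss}_r$. For $m\geq1$, write $O(y_0)=\{i,i+1\}$ and $r=i+\delta$. Along any sequence of two-element offers we have $O(y_j)=\{i+j,i+j+1\}$, which contains $r+j$. Since $r+m=(i+m-1)+\delta+1$, the sequence exists exactly when $y\models\mathit{run}_\delta$. This proves the claim.

Suppose that all spine nodes are correct. By the claim, $\mathit{miss}_0$ fails at the root. A spine node satisfying $\mathit{one}_i$ has depth $i$ modulo 3, so none of its children satisfies $\mathit{miss}_{i+1}$. Thus $\mathit{wrong}$ fails.

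Conversely, let $y$ be an incorrect spine node of least depth. Its proper ancestors are correct, so their offers have one or two elements. If all have two, the root satisfies $\mathit{miss}_0$. Otherwise, let $x$ be the deepest proper ancestor with a singleton offer $\{i\}$. Its child towards $y$ satisfies $\mathit{miss}_{i+1}$. In both cases $\mathit{wrong}$ holds. ∎

### Lemma 3 (Transfer between combs)

*Proof.* By hereditary co-safety, choose $M$ such that each subformula of $\Theta$ true in $\varnothing^\omega$ is true in $\varnothing^M\{d_i\}^\omega$ for all $i$. Consequently:

(T) If $O(x)\subseteq O(x')$ for spine nodes $x,x'$ of combs, then each subformula true in the $i$-th tooth of $x$ is true in the $i$-th tooth of $x'$.

Put $S_k=\mathit{comb}_M(u_k)$ and $T_k=\mathit{comb}_M(v_k)$. For $0\leq m\leq k$, let $S_k\langle m,i\rangle$ be the path that follows the spine to the root of the subtree $S_m$ and then enters the $i$-th tooth. Define $T_k\langle m,i\rangle$ likewise. All paths of the two trees have this form. The root offer of $T_m$ contains that of $S_m$. For $m\geq1$ it also contains that of $S_{m+1}$.

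Let $n(\theta)=2^h$, where $h$ is the height of the syntax tree of $\theta$. We show by induction on subformulas $\theta$, viewed as path formulas:

- (i) $S_k\langle m,i\rangle\models\theta$ implies $T_k\langle m,i\rangle\models\theta$, for $m\leq k$;
- (ii) $S_{k+1}\langle m+1,i\rangle\models\theta$ implies $T_k\langle m,i\rangle\models\theta$, for $n(\theta)\leq m\leq k$;
- (iii) $S_{k+1}\langle m,i\rangle\models\theta$ implies $T_k\langle m,i\rangle\models\theta$, for $m+n(\theta)\leq k$.

All these paths start with the label $\{s\}$, so literals are immediate. So are Boolean connectives.

*Temporal operators in (i) and (ii).* Delete the first node of both paths. If $k>m$, the remaining paths are related by the same clause. If $k=m$, they are teeth, and (T) transfers every subformula, including $\theta$ itself. This settles $\mathsf X$. For $\mathsf U$ and $\mathsf W$, use the expansion law and an inner induction on $k-m$.

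*Temporal operators in (iii).* For $\theta=\mathsf X\varphi$, apply (iii) to $\varphi$ and $k-1$, using $n(\theta)\geq n(\varphi)+1$. Now let $\theta$ be $\varphi\,\mathsf U\,\psi$ or $\varphi\,\mathsf W\,\psi$. If $S_{k+1}\langle m,i\rangle\models\psi$, apply (iii) to $\psi$. Otherwise the expansion law gives $S_k\langle m,i\rangle\models\theta$, and (i) for $\theta$ applies.

*Path quantifiers.* Let $\theta$ be $\mathsf E\varphi$ or $\mathsf A\varphi$. For (i), clause (i) for $\varphi$ gives a bijection between the paths of $S_k$ and those of $T_k$ that transfers $\varphi$. In (ii) and (iii) we have $k\geq2n(\varphi)$. Relate

- $S_{k+1}\langle m'+1,j\rangle$ to $T_k\langle m',j\rangle$ for $n(\varphi)\leq m'\leq k$, and
- $S_{k+1}\langle m',j\rangle$ to $T_k\langle m',j\rangle$ for $m'\leq n(\varphi)$.

By (ii) and (iii) for $\varphi$, this relation transfers $\varphi$. Each path of either tree is related to a path of the other. So both $\mathsf E\varphi$ and $\mathsf A\varphi$ transfer.

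The lemma is (iii) for $\theta=\Theta$ and $m=0$. ∎

### Theorem 1 and Corollary 1 (Incompleteness)

*Proof.* By Lemma 2, $\neg\Psi$ is a safety formula of CTL. If it had a hereditarily safe equivalent, $P$ would have a hereditarily co-safe definition $\Theta$. Take $M$ from Lemma 3 and a large $k\equiv2\pmod3$.

All spine nodes of $\mathit{comb}_M(u_{k+1})$ are correct, so this tree is in $P$. The tree $\mathit{comb}_M(v_k)$ has no clash, and its last spine node has depth $k$ and offer $\{0\}$. So it is not in $P$, contradicting Lemma 3. Both trees are unfoldings of finite Kripke structures. The statement on $\mathsf U$-free formulas follows from Lemma 1.

For the corollary, note that $\varphi$, $\mathsf A\varphi$ and $\mathsf E\varphi$ coincide on linear trees. Hence each member of a sound subformula-closed fragment is hereditarily safe, and no member is equivalent to $\neg\Psi$. ∎

### Lemma 4 (Prefixes)

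*Proof.* A *test* is a positive $\mathsf W$-free LTL formula. Tests are always evaluated in the whole infinite word $w$. A *chain* is a tuple $C=(\beta_1,\gamma_1,\dots,\beta_n,\gamma_n)$ of tests with $n\geq1$. A *run* of $C$ is a sequence $-1\leq a_0<\dots<a_n$ such that $\gamma_i$ holds at $a_i$, and $\beta_i$ holds strictly between $a_{i-1}$ and $a_i$. We then say that $C$ *matches* $[a_0+1,a_n]$. The test

$$f_C=\beta_1\,\mathsf U\,\big(\gamma_1\wedge\mathsf X(\beta_2\,\mathsf U\,(\gamma_2\wedge\cdots\mathsf X(\beta_n\,\mathsf U\,\gamma_n)))\big)$$

holds at $z$ iff $C$ matches some interval starting at $z$.

*Step 1: medians.* If $a$ and $b$ are runs of $C$, so is their componentwise minimum. Indeed, $\gamma_i$ holds at $\min(a_i,b_i)$. If $a_{i-1}\leq b_{i-1}$, the $i$-th gap of the minimum is contained in that of $a$, and otherwise in that of $b$. The maximum is a run as well: compare $a_i$ with $b_i$ instead. This yields:

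(M) If $l\leq y\leq r$, $C$ matches $[l,x]$ and $[r,x]$, and $f_C$ holds at $y$, then $C$ matches $[y,x]$.

To see this, take runs $a$, $b$, $c$ for intervals starting at $l$, $y$, $r$, where $a$ and $c$ end at $x$. The run $\max(a,\min(b,c))$ has first entry $y-1$ and last entry $x$.

*Step 2: simple conditions.* A condition on $w$ and $[z,x]$ is *simple* if, for some finite set of chains, it holds exactly when one of them matches $[z,x]$.

Consider a condition asserting that there are positions $y_1,\dots,y_r\in[z,x]$ which, together with $z$ and $x$, satisfy a positive Boolean combination of the following statements:

- $y<y'$, or $y=y'$;
- a given test holds at $y$;
- a given test holds strictly between $y$ and $y'$.

Every such condition is simple. Pass to disjunctive normal form, split according to the order of the positions, and conjoin the tests required at each position and in each gap. The resulting chains start with $\beta_1=\mathit{false}$.

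Both "$y'=y+1$" and "$C$ matches $[y,y']$" can be expressed in this form; for the former, require $y<y'$ and $\mathit{false}$ in between. So simple conditions are closed under conjunction, disjunction and concatenation.

*Step 3: "$w[z,x]\models\theta$" is simple for every positive $\theta$.* We use induction on $\theta$. Constants, variables, Boolean connectives, $\mathsf X$ and $\tilde{\mathsf X}$ follow from Step 2. For $\mathsf U$ and $\mathsf W$ it suffices to express, in the form of Step 2, the statement

$$w[y,x]\models\theta\quad\text{for all }y\in[z,z'],\tag{$*$}$$

where $z\leq z'\leq x$ and $\theta$ is given by a finite set $\mathcal C$ of chains. We claim that $(*)$ holds iff there are $\mathcal D\subseteq\mathcal C$ and positions $l_C\leq r_C$ in $[z,z']$, for $C\in\mathcal D$, such that:

1. each $C\in\mathcal D$ matches $[l_C,x]$ and $[r_C,x]$;
2. each $y\in[z,z']$ satisfies $f_C$ for some $C\in\mathcal D$ with $l_C\leq y\leq r_C$.

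If $(*)$ holds, let $\mathcal D$ contain the chains that match $[y,x]$ for some $y\in[z,z']$. Let $l_C$ and $r_C$ be the least and the greatest such $y$. The converse follows from (M).

Once the order of the positions is fixed, item 2 requires a fixed disjunction of tests $f_C$ at each position and in each gap. So it has the form of Step 2.

Finally, the concatenation of the conditions for $\theta_1,\dots,\theta_m$ is given by a computable finite set of chains. The disjunction of their tests $f_C$ is the required formula. ∎

### Lemma 5 (Approximations)

*Proof.* Let $H$ be a set of subformulas of $\alpha$, thought of as those that hold just after a finite word. For each subformula $\theta$, define a positive finite-word formula $\theta_H$ as follows.

- The translation leaves constants and variables unchanged and commutes with $\wedge$ and $\vee$.
- $(\mathsf X\varphi)_H$ is $\tilde{\mathsf X}\varphi_H$ if $\varphi\in H$, and $\mathsf X\varphi_H$ otherwise.
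- If $\theta$ is $\varphi\,\mathsf U\,\psi$ or $\varphi\,\mathsf W\,\psi$, then $\theta_H$ is $\varphi_H\,\mathsf W\,\psi_H$ if $\theta\in H$, and $\varphi_H\,\mathsf U\,\psi_H$ otherwise.

Induction on $\theta$ gives:

(H) If $H$ is the set of subformulas true in $w'$, and $u$ is nonempty and finite, then $uw'\models\theta$ iff $u\models\theta_H$.

*Part 1.* Put

$$\mathit{loop}_H=\bigwedge_{\theta\in H}\theta_H\ \wedge\bigwedge_{\varphi\mathsf U\psi\in H}\mathsf F\psi_H .$$

By Lemma 4 there is a positive $\mathsf W$-free $\alpha^\sharp$ stating that, for some $H$, the word has a prefix $v_0v_1\cdots v_N$ with $v_0\models\alpha_H$ and $v_i\models\mathit{loop}_H$ for $i\geq1$.

Let $w\models\alpha$. Some $H$ is the set of true subformulas at infinitely many positions. Among these choose $1\leq x_0<\dots<x_N$, so far apart that for each $\varphi\,\mathsf U\,\psi\in H$ the formula $\psi$ holds somewhere in every $[x_{i-1},x_i)$. By (H), $w\models\alpha^\sharp$.

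For the other requirement, put $x_i=|v_0\cdots v_i|$. Each word $w[0,x_i)\,w[x_i,x_j)^\omega$ consists of $v_0$ followed by infinitely many blocks satisfying $\mathit{loop}_H$. We claim that in such a word $\theta$ holds wherever $\theta_H$ holds in the current block. For $\theta=\alpha$ this completes the proof.

The claim is proved by induction on $\theta$. If $(\mathsf X\varphi)_H$ holds at the end of a block, then $\varphi\in H$, and the next block satisfies $\varphi_H$. Now let $\theta$ be $\varphi\,\mathsf U\,\psi$ or $\varphi\,\mathsf W\,\psi$, and suppose $\theta_H$ holds without a witness for $\psi_H$ in the current block. Then $\theta\in H$, the formula $\varphi_H$ holds to the end of the block, and the next block satisfies $\theta_H$. Repeating this, $\varphi$ holds forever or up to a position satisfying $\psi$. If $\theta$ is an until, the conjunct $\mathsf F\psi_H$ forces the second alternative. The remaining cases are immediate.

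*Part 2.* Call $H$ *attainable* if it is the set of subformulas true in some word of $\mathcal R^\omega$. This is decidable. By (H), a nonempty $u$ has no extension of the required kind iff it satisfies $\bigwedge_{H\text{ attainable}}\neg\alpha_H$.

In positive normal form, this formula is positive in $\neg q_1,\dots,\neg q_k$. Apply Lemma 4 with these as variables. We obtain a $\mathsf W$-free formula, positive in the $\neg q_l$, stating that some nonempty prefix has no such extension. Its negation is $\alpha^\flat$. ∎

### Conventions for Theorems 2 and 3

If the root of a tree $g$ has the same label as a node $x$, then *grafting* $g$ at $x$ adds copies of the subtrees below the root of $g$ as new children of $x$. Afterwards $x$ simulates $g$, so it satisfies all ECTL\* formulas true in $g$. For trees with the same root label, $t\oplus t'$ is $t$ with $t'$ grafted at the root.

A quantified ECTL\* formula is written as $\mathsf E\alpha(\Phi_1,\dots,\Phi_k)$, where $\alpha$ is a positive LTL formula and the $\Phi_l$ are state formulas. We identify a node with the subtree below it.

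### Theorem 2 (Universal logics)

*Proof.* We prove the dual statement. For $\Phi$ in ECTL\* or ECTL, we construct a $\mathsf W$-free $\Phi^\sharp$ in the same logic that is implied by $\Phi$, and is equivalent to $\Phi$ if $\Phi$ is co-safe. That equivalence forces co-safety is Lemma 1.

*Types.* Let $\Gamma$ be the set of subformulas of $\Phi$. Let $\mathit{tp}(t)$ be the family of subsets of $\Gamma$ that are jointly satisfied by some path of $t$. Let $\mathit{ch}(t)$ be the union of $\mathit{tp}(c)$ over the children $c$ of the root. Write $t\sqsubseteq t'$ if the root labels are equal and $\mathit{ch}(t)\subseteq\mathit{ch}(t')$. This preorder has at most $N=2^{|AP|}\cdot2^{2^{|\Gamma|}}$ equivalence classes. We claim:

$$t\sqsubseteq t'\ \text{ implies }\ \mathit{tp}(t)\subseteq\mathit{tp}(t').\tag{1}$$

Relate a path of $t$ to a path of $t'$ if, after deleting their first nodes, each formula of $\Gamma$ true in the former is true in the latter. Every path of $t$ is related to some path of $t'$. By induction on $\theta\in\Gamma$, all related pairs transfer $\theta$. Literals use the root label, $\mathsf X$ uses the definition, and $\mathsf U$ and $\mathsf W$ use the expansion law. For $\mathsf E\varphi$, apply the induction hypothesis to a witnessing path and a path related to it. This proves (1).

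*Invariant.* Say that $t$ *approaches* a state formula $\Theta$ if there are trees $t^*\models\Theta$ and $t_n\sqsubseteq t$, for $n\geq0$, such that $t_n$ agrees with $t^*$ up to depth $n$. For each state formula $\Theta\in\Gamma$ we construct a $\mathsf W$-free $\Theta^\sharp$ such that $\Theta$ implies $\Theta^\sharp$, and each model of $\Theta^\sharp$ approaches $\Theta$.

This suffices. If $t\models\Phi^\sharp$ and $\Phi$ is co-safe, then $t^*\models\Phi$, so $t_n\models\Phi$ for large $n$. By (1), $t\models\Phi$.

*Boolean cases.* Constants and literals are unchanged, with $t^*=t_n=t$. The translation commutes with $\vee$ and $\wedge$. For a conjunction, combine the trees obtained for the two conjuncts by $\oplus$. Note that $t',t''\sqsubseteq t$ implies $t'\oplus t''\sqsubseteq t$.

*Quantifier.* For $\Theta=\mathsf E\alpha(\Phi_1,\dots,\Phi_k)$, put $\Theta^\sharp=\mathsf E\alpha^\sharp(\Phi_1^\sharp,\dots,\Phi_k^\sharp)$, with $\alpha^\sharp$ from Lemma 5(1). By positivity, $\Theta$ implies $\Theta^\sharp$.

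Let $y_0y_1\cdots$ be a path of $t$ witnessing $\Theta^\sharp$. Give each node $y$ the letter $\ell(y)=\{l\mid y\models\Phi_l^\sharp\}$. Among the $N+1$ positions provided by Lemma 5(1) there are $a<b$ such that $y_a$ and $y_b$ are $\sqsubseteq$-equivalent. Put

$$z_0z_1\cdots=y_0\cdots y_{a-1}(y_a\cdots y_{b-1})^\omega .$$

This sequence has the following properties:

(Z) $z_0$ is the root, $\ell(z_0)\ell(z_1)\cdots\models\alpha$, and for each $m$ we have $z_{m+1}\sqsubseteq c$ for some child $c$ of $z_m$.

For $l\in\ell(z_m)$, the induction hypothesis provides $g^*_{m,l}\models\Phi_l$ and trees $g_{m,l,n}\sqsubseteq z_m$ that agree with it up to depth $n$.

Build $t^*$ from a linear tree labelled like $z_0z_1\cdots$ by grafting, at its $m$-th node, all $g^*_{m,l}$ with $l\in\ell(z_m)$. The result is finitely branching, and its $m$-th main node satisfies these $\Phi_l$. By (Z) and positivity, $t^*\models\Theta$.

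Build $t_n$ in the same way at the nodes $m<n$, but using $g_{m,l,n}$, and place a copy of the subtree $z_n$ at position $n$. Then $t_n$ agrees with $t^*$ up to depth $n$.

By downward induction on $m\leq n$, the $m$-th main node of $t_n$ is $\sqsubseteq z_m$. Indeed, its grafted children have types contained in $\mathit{ch}(z_m)$ by the choice of $g_{m,l,n}$. So does its main child, by (1) and (Z). Hence $t_n\sqsubseteq t$.

*The case of ECTL.* If the letters of the witnessing path already satisfy $\alpha$, then (Z) holds with $z_m=y_m$. So we may take $\alpha^\sharp=\alpha$ for $\mathsf Xq_1$ and $q_1\,\mathsf U\,q_2$. For $q_1\,\mathsf W\,q_2$ take

$$\alpha^\sharp=(q_1\,\mathsf U\,q_2)\vee\big(q_1\wedge\mathsf X(q_1\wedge\cdots\mathsf Xq_1)\big),$$

with $N$ copies of $q_1$ in the second disjunct. It is implied by $\alpha$. Its first disjunct implies $\alpha$, and its second provides the positions $x_i=i$ required in Lemma 5(1). Distributing $\mathsf E$ gives an ECTL formula. ∎

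### Theorem 3 (Existential logics)

*Proof.* For each state subformula $\Theta$ of $\Phi$ we construct a $\mathsf U$-free $\Theta^\flat$ with two properties:

- $\Theta$ implies $\Theta^\flat$;
- each model $t$ of $\Theta^\flat$ simulates a tree $t^*$ that is a limit of models of $\Theta$.

If $\Phi$ is safe and $t\models\Phi^\flat$, then $t^*\models\Phi$, and so $t\models\Phi$. Thus $\Phi'=\Phi^\flat$ is as required. That equivalence forces safety is again Lemma 1.

*Boolean cases.* Constants and literals are unchanged, and the translation commutes with $\vee$ and $\wedge$. For a conjunction, combine the two limits, and also their approximating models, by $\oplus$.

*Quantifier.* For $\Theta=\mathsf E\alpha(\Phi_1,\dots,\Phi_k)$, let $\mathcal R$ be the computable set of letters $Z$ for which $\bigwedge_{l\in Z}\Phi_l$ is satisfiable. Put $\Theta^\flat=\mathsf E\alpha^\flat(\Phi_1^\flat,\dots,\Phi_k^\flat)$, with $\alpha^\flat$ from Lemma 5(2).

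Along a path witnessing $\Theta$, the truth values of the $\Phi_l$ form a word in $\mathcal R^\omega$ that satisfies $\alpha$, and hence $\alpha^\flat$. By positivity, $\Theta$ implies $\Theta^\flat$.

Let $y_0y_1\cdots$ be a path of $t$ witnessing $\Theta^\flat$, and put $w(m)=\{l\mid y_m\models\Phi_l^\flat\}$. For $l\in w(m)$, the induction hypothesis provides a tree $g^*_{m,l}$ simulated by $y_m$, and models $g_{m,l,n}$ of $\Phi_l$ that agree with it up to depth $n$.

Build $t^*$ from a linear tree labelled like $y_0y_1\cdots$ by grafting these $g^*_{m,l}$ at its $m$-th node. Then $t$ simulates $t^*$.

Given $n$, choose $w'\in\mathcal R^\omega$ with $w[0,n]\,w'\models\alpha$. Build $t_n$ like $t^*$ at the nodes $m\leq n$, but using $g_{m,l,n}$. Continue its main path with one node for each successive letter $Z$ of $w'$. Give this node the root label of a model of $\bigwedge_{l\in Z}\Phi_l$, and graft that model there. Then $t_n\models\Theta$, and $t_n$ agrees with $t^*$ up to depth $n$.

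*The case of ECTL.* The argument used only two properties of $\alpha^\flat$. First, words in $\mathcal R^\omega$ that satisfy $\alpha$ also satisfy $\alpha^\flat$. Second, each nonempty prefix of the word $w$ above has a suitable extension.

Observe that $w\in\mathcal R^\omega$, as the $\oplus$-sum of the trees $g_{m,l,0}$ realises any nonempty letter $w(m)$. So $\alpha^\flat=\alpha$ works for $\mathsf Xq_1$ and $q_1\,\mathsf W\,q_2$.

For $q_1\,\mathsf U\,q_2$, take $\mathit{false}$ if $\Phi_2$ is unsatisfiable, and $q_1\,\mathsf W\,q_2$ otherwise. In the latter case, either $w\models\alpha$, or $q_1$ holds throughout $w$ and every prefix can be extended by $\{2\}^\omega$. The resulting formula is in ECTL. ∎

### Theorem 4 (Undecidability)

*Proof.* Let $K$ be a regular language over the subsets of a finite index set. We may assume that $K$ does not contain the empty word, since FO$^+$ can express both emptiness and non-emptiness.

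An FO$^+$-definable language is first-order definable. It is also *monotone*, that is, closed under enlarging letters. Both conditions are decidable [7, 11]. So FO$^+$-definability remains undecidable for languages that satisfy them. For such a $K$ we can compute a defining finite-word formula $\lambda$, possibly with negated variables [7].

Use one proposition $d_i$ for each index, and define $p_i$, offers and combs as in Section 3. Obtain $\lambda^s$ by replacing each $q_i$ by $p_i$ and translating the temporal operators as follows:

$$\begin{aligned}
(\mathsf X\theta)^s&=\mathsf X(s\wedge\theta^s), &(\theta\,\mathsf U\,\eta)^s&=(s\wedge\theta^s)\,\mathsf U\,(s\wedge\eta^s),\\
(\tilde{\mathsf X}\theta)^s&=\mathsf X(\neg s\vee\theta^s), &(\theta\,\mathsf W\,\eta)^s&=\theta^s\,\mathsf U\,(\neg s\vee\eta^s).
\end{aligned}$$

Put

$$\Psi_K=\mathsf E\big((s\,\mathsf U\,(s\wedge\mathsf{AX}\neg s))\wedge\lambda^s\big).$$

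This formula states that the offers from the root to some spine node without an $s$-child spell a word of $K$. It is co-safe, because $K$ is monotone and the $p_i$ are co-safe. Moreover, $\mathit{comb}_M(u)\models\Psi_K$ iff $u\in K$.

We show that $\Psi_K$ has a $\mathsf W$-free equivalent iff $K$ is FO$^+$-definable. Passing to $\neg\Psi_K$ then proves the theorem.

If $K$ is FO$^+$-definable, then by [12] we can replace $\lambda$ by an equivalent positive formula. This makes $\Psi_K$ $\mathsf W$-free.

Conversely, let $\Theta\equiv\Psi_K$ be $\mathsf W$-free, and choose $M$ as in the proof of Lemma 3. For a subformula $\theta$, its truth in the $i$-th tooth of position $y$ is then described by one of $\mathit{false}$, $\mathit{true}$ and "$i\in u(y)$". Call this formula $\tau_{\theta,i}(y)$.

We define FO$^+$ formulas $\theta_i(z,y)$, for $z\leq y$. They state that $\theta$ holds on the path of $\mathit{comb}_M(u)$ that starts at spine position $z$ and enters the $i$-th tooth at $y$. Literals become constants, Boolean connectives are kept, and:

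$$\begin{aligned}
(\mathsf X\varphi)_i(z,y)&=(z<y\wedge\varphi_i(z+1,y))\vee(z=y\wedge\tau_{\varphi,i}(y)),\\
(\varphi\,\mathsf U\,\psi)_i(z,y)&=\exists x\in[z,y]\,\big(\psi_i(x,y)\wedge\forall x'\in[z,x)\,\varphi_i(x',y)\big)\\
&\quad\vee\big(\tau_{\varphi\mathsf U\psi,i}(y)\wedge\forall x\in[z,y]\,\varphi_i(x,y)\big),\\
(\mathsf E\varphi)_i(z,y)&=\exists y'\geq z\ \textstyle\bigvee_j\varphi_j(z,y'),\\
(\mathsf A\varphi)_i(z,y)&=\forall y'\geq z\ \textstyle\bigwedge_j\varphi_j(z,y').
\end{aligned}$$

Letter predicates occur only positively. For any index $i$, the sentence asserting that $u$ is nonempty and $\Theta_i(z,z)$ holds at its first position defines $K$ in FO$^+$. ∎
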